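# Landau's theorem for $p$-elements: explicit bounds and the extremal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n(G)$ be the maximum, over all primes $p$, of the number of conjugacy classes of nontrivial $p$-elements in a finite group $G$. Çınarcı, Keller, Maróti and Simion bounded $|G|$ by a tower of exponentials in $n(G)$. We prove that $\log\log|G|\le(\log 2+o(1))\,n/\log n$, where $n=n(G)$. Up to a factor $n^{2+o(1)}$, we identify the largest possible value of $\log|G|$ with the size of an explicit set of primes. We also show that $G$ has at least $(\log|G|)^{2/3-o(1)}$ classes of elements of prime power order. Finally, we strengthen the inequalities in the factorization theorem of the same authors for all primes $p>109$.

## 1. Introduction

All groups are finite, and $\log$ is the natural logarithm. We use the following invariants.

- $k_p(G)$ is the number of conjugacy classes of nontrivial $p$-elements of $G$, and $n(G)=\max_p k_p(G)$.
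- $k_{p'}(G)$ is the number of classes of elements of order prime to $p$.
- $\operatorname{kpp}(G)=1+\sum_p k_p(G)$ is the number of classes of elements of prime power order.
- For a nonabelian simple group $T$, $m_p(T)$ is the number of $\operatorname{Aut}(T)$-orbits on the nontrivial $p$-elements of $T$, and $m(T)=\max_p m_p(T)$.

### Known results

Landau proved that $|G|$ is bounded in terms of the number of all conjugacy classes. Pyber [Py] showed that this number is at least $(\log|G|)^{1-o(1)}$; see [BMT] for a sharper estimate. For elements of prime power order, the results known to me are essentially qualitative.

- Héthelyi and Külshammer [HK] proved that $|G|$ is bounded in terms of $\operatorname{kpp}(G)$.
- Giudici, Morgan and Praeger [GMP] bounded $|T|$ in terms of $m(T)$. Their bound involves the factorial of this parameter, and they suggest that it might be improved. Anzanello and Spiga [AS] showed that elements of prime order suffice, without giving an explicit bound.
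- Çınarcı, Keller, Maróti and Simion [CKMS, Theorem 1.1] proved that $|G|$ is bounded in terms of $n(G)$. Already for solvable groups, their bound is a tower of $23$ exponentials with $(n(G)+1)^{149}$ at the top.

The second main result of [CKMS], Theorem 1.2, concerns a prime $p$ dividing $|G|$. It gives a factorization $p-1=ab$ with $k_p(G)\ge a$ and $k_{p'}(G)\ge b$, with one exception for $p=11$, and it describes the case of equality.

### New results

Write $\pi(n)$ for the number of primes up to $n$.

**Theorem A.** *If $G\neq1$ and $n=n(G)$, then*
$$|G|\le \exp\!\big(2^{\pi(n)+O(\sqrt n)}\big).$$
*Consequently, as $|G|\to\infty$,*
$$n(G)\ge\Big(\frac1{\log 2}-o(1)\Big)\log\log|G|\cdot\log\log\log|G|.$$

This follows from a two-sided estimate. Put $L(n)=\operatorname{lcm}(1,2,\dots,n+1)$ and
$$\mathcal P(n)=\{p\text{ prime}:\ p-1=ab\text{ with }a\le n\text{ and }b\mid L(n)\},\qquad \Pi(n)=|\mathcal P(n)|.$$
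Let $M(n)$ be the supremum of the orders of the groups $G$ with $n(G)\le n$.

**Theorem B.**

(a) $\Pi(n)\log 2\le\log M(n)\le \Pi(n)\,n^{2+o(1)}$.

(b) *The largest number of distinct primes dividing the order of a group $G$ with $n(G)\le n$ lies between $\Pi(n)$ and $\Pi(n)+n^{1+o(1)}$. This number is asymptotic to $\Pi(n)$.*

The lower bounds come from metacyclic groups. The second exponential in Theorem A is due only to the number of prime divisors of $|G|$, as the next theorem shows. Write $\operatorname{Rad}(G)$ for the solvable radical.

**Theorem C.** *Let $G\ne1$ and $n=n(G)$.*

(a) *The group $G/\operatorname{Rad}(G)$ and every chief factor of $G$ have order at most $\exp(n^{1+o(1)})$.*

(b) *Every Sylow subgroup of $G$ has order at most $\exp(n^{2+o(1)})$.*

(c) $\operatorname{kpp}(G)\ge(\log|G|)^{2/3-o(1)}$ *as $|G|\to\infty$.*

(d) *There is an absolute constant $c>0$ such that $m(T)\ge c\log|T|/(\log\log|T|)^{13}$ for every nonabelian simple group $T$.*

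The prime divisors of $|G|$ are controlled by a stronger form of the factorization theorem.

**Theorem D.** *Let $p>109$ be a prime dividing $|G|$, and let $P$ be a Sylow $p$-subgroup of $G$.*

(a) *If $G$ is $p$-solvable, then $p-1=ab$, where $a\le k_p(G)$ and $G$ has a cyclic quotient of order $b$.*

(b) *For arbitrary $G$ we have $p-1=ab$, where at least $a$ classes of elements of order $p$ in $G$ meet $Z(P)$, and $N_G(P)$ has a cyclic quotient of order $b$.*

*Both statements fail for $p=109$.*

A cyclic quotient of order $b$ prime to $p$ yields $b$ classes of $p'$-elements. So for $p>109$, part (a) strengthens the inequalities of [CKMS, Theorem 1.2] for $p$-solvable groups. Part (b) does so for all groups, in view of Feng's recent theorem [Fe] that $k_{p'}(G)\ge k_{p'}(N_G(P))$ for $p>5$. Feng's theorem is not used below.

Theorems A–D are unconditional. They rely on the classification of finite simple groups, but not on the results of [AS], [CKMS], [GMP] or [HK]. The constant $1/\log2$ in Theorem A and the exponent $2/3$ in Theorem C are best possible under a natural hypothesis on shifted primes (Section 8). I do not prove their optimality unconditionally.

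**Sources of ideas.** The use of chief factors and of orbits on subsets follows Pyber [Py]. Cyclic tori and primitive prime divisors were applied to $m(T)$ in [GMP], and an eigenvalue count like the one in Lemma 3.2 appears in [AS]. Lemma 4.1 is a version of the standard structure theory of primitive linear groups; compare [GuMP]. Fan [Fa] makes estimates similar to Lemma 6.2.

## 2. Preliminaries

All constants implied by $O$ and $\ll$ are absolute. For a prime $r$, the $r$-part of an integer $u$ is written $u_r$. For $n\ge1$ put
$$\lambda(n)=\exp\sqrt{\log 2n}.$$
Then $\lambda(n)>2$, $\log 2n\le\lambda(n)^2$ and $\lambda(n)=n^{o(1)}$. If $n'\le n\lambda(n)^{O(1)}$, then $\lambda(n')\le\lambda(n)^{O(1)}$. Every factor $n^{o(1)}$ in Theorems B and C will have the form $\lambda(n)^{O(1)}$.

For $G\neq1$, let $h=h(G)$ be the largest integer such that $k_r(G)\ge h$ for at least $h$ primes $r$. Then
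$$1\le h\le n(G),\qquad h^2\le\operatorname{kpp}(G),\qquad k_r(G)\le h\ \text{ for all but at most $h$ primes } r. \tag{1}$$

### Quoted results

**(Q1)** (Babai–Pyber [BP, Theorem 1].) Let $m\ge4$. A permutation group of degree $s$ with no composition factor $A_k$, $k>m$, has at least $2^{cs/m}$ orbits on subsets. Here $c>0$ is an absolute constant.

**(Q2)** (See [GLS] and [KL].) Let $T$ be a simple group of Lie type with field parameter $q=p^f$, as in the usual notation $\mathrm{PSU}_d(q)$, ${}^2B_2(q)$, and so on. Let $l$ be the rank of the ambient algebraic group. We count the Tits group as sporadic. Then:

- $|\operatorname{Aut}T|\le q^{4l^2}$ and $|\operatorname{Out}T|\ll lf$, by the order formulae.
- The adjoint representation embeds $T$ in $\mathrm{GL}_D(\overline{\mathbb F}_p)$ with $D\le4l^2$.
- $T$ has an element of order $(q-1)/\gcd(2,q-1)$. Indeed, $T$ contains $\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$ unless $T={}^2B_2(q)$, and that group has a cyclic subgroup of order $q-1$.

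**(Q3)** Let $d$ be the degree of a nontrivial irreducible projective representation of a simple group $T$. If $T=A_m$ with $m\ge9$, then $d\ge m-2$ [KL, Proposition 5.3.7]. If $T$ is as in (Q2) and the representation is in characteristic other than $p$, then $q^l\le d^2$, provided that $\mathrm{PSL}_2(5)$ is regarded as $\mathrm{PSL}_2(4)$. This is a weak consequence of the Landazuri–Seitz bounds [LS], tabulated in [KL, Table 5.3.A].

**(Q4)** Let $J(e)$ be the least integer such that every finite subgroup of $\mathrm{GL}_e(\mathbb C)$ has an abelian normal subgroup of index at most $J(e)$. Collins [Co] determined $J(e)$ for all $e$. We use only
$$J(2)=60,\quad J(3)=360,\quad J(4)=J(5)=25920,\quad J(6)=6531840,\quad J(e)\le e^4(e+2)!.$$
These bounds also apply to finite $p'$-subgroups of $\mathrm{GL}_e(\overline{\mathbb F}_p)$, since such groups embed in $\mathrm{GL}_e(\mathbb C)$ [Is, Theorem 15.13].

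### Counting classes

Put $c_p(G)=k_p(G)+1$.

**Lemma 2.1.**

(a) *If $N\trianglelefteq G$, then $k_p(G/N)\le k_p(G)$.*

(b) *If $H\le G$, then $c_p(H)\le|G:H|\,c_p(G)$.*

(c) *At most $k_p(G)$ factors in a chief series of $G$ have order divisible by $p$.*

(d) *If $T$ is a nonabelian composition factor of $G$, then $m_p(T)\le k_p(G)$.*

(e) *If $n(G)\le n$ and $G$ has a cyclic quotient of order $b$, then $b\mid L(n)$.*

*Proof.* (a) Every $p$-element of $G/N$ lifts to a $p$-element of $G$.

(b) The number $|H|c_p(H)$ is the sum of $|C_H(x)|$ over the $p$-elements $x\in H$. It is at most the corresponding sum for $G$.

(c) If $p$ divides the order of a factor $M/N$ of the series, then the normal subset $M\setminus N$ contains a $p$-element. These subsets are pairwise disjoint.

(d) By (a) we may assume that $T$ is a direct factor of a minimal normal subgroup of $G$. An element of $G$ that conjugates one nontrivial element of $T$ to another normalizes $T$.

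(e) By (a), $b_r-1\le n$ for every prime $r$. ∎

## 3. Simple groups

**Lemma 3.1.** *Let $q=p^f$, $B\ge1$ and $1\le h\le n$. Suppose that a divisor $u$ of $q-1$ satisfies:*

(i) $(q-1)/u\le Bnf$;

(ii) $u_r\le Bnf$ *for every prime $r$;*

(iii) $u_r\le Bhf$ *for all but at most $h$ primes $r$.*

*Then $\log q\ll Bh(\log 2Bn)^3$.*

*Proof.* Let $\Phi=\Phi_f(p)$ be the value at $p$ of the $f$th cyclotomic polynomial. Every prime divisor of $\Phi$ divides $f$ or is congruent to $1$ modulo $f$. At most $Bh$ primes of the second kind are at most $Bhf$. So by (iii), $\gcd(\Phi,u)$ has at most $h+Bh+\log_2f$ prime divisors. Also $\Phi/\gcd(\Phi,u)$ divides $(q-1)/u$. By (i) and (ii),
$$\log\Phi\le(1+2Bh+\log_2f)\log(Bnf).$$
On the other hand,
$$\Phi=p^{\varphi(f)}\prod_{d\mid f}(1-p^{-d})^{\mu(f/d)}\ge p^{\varphi(f)}\prod_{d\ge1}(1-2^{-d})\ge\tfrac14p^{\varphi(f)}.$$
Since $f/\varphi(f)\ll\log2f$, we obtain
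$$f\ll\log q\ll(Bh+\log2f)(\log2f)(\log2Bnf). \tag{2}$$
The right side is $O((Bn)^2\sqrt f\,)$, so $\log2f\ll\log2Bn$. Substituting this into (2) proves the lemma. ∎

**Lemma 3.2.** *Let $T$ be a nonabelian simple group and let $1\le h\le n$. Suppose that $m_r(T)\le n$ for all primes $r$, and that $m_r(T)\le h$ for all but at most $h$ primes $r$.*

(a) *If $T=A_m$, then $m\le\lambda(n)^{O(1)}$.*

(b) *If $T$ is not alternating, then $\log|\operatorname{Aut}T|\ll h(\log2n)^{13}$.*

*In both cases $\log|\operatorname{Aut}T|\le h\lambda(n)^{O(1)}$.*

*Proof.* (a) We may assume $m\ge81$, so that $\operatorname{Aut}T=S_m$. Put $j=\lfloor\frac12\log_3m\rfloor$. Any integers $0\le a_1,\dots,a_j\le\sqrt m/2$ satisfy $\sum a_i3^i\le m$. Hence $A_m$ has a $3$-element with exactly $a_i$ cycles of length $3^i$ for $1\le i\le j$. Therefore $n+1\ge(\sqrt m/2)^j$, which gives $(\log m)^2\ll\log2n$.

(b) We may ignore the sporadic groups. Use the notation of (Q2).

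We first bound the rank. If $l>8$, then $T=\Omega/Z(\Omega)$ for a quasisimple classical group $\Omega$ whose natural module has dimension $d>l$. Put $k=\lfloor d/2\rfloor-1$. In a suitable basis, $\Omega$ contains the matrices $\operatorname{diag}(g,g^{-\mathsf T},I_{d-2k})$ for all $g\in\mathrm{SL}_k(q)$. Hence distinct partitions of $k$ give unipotent elements of $\Omega$ with distinct Jordan types.

Each $p$-element of $T$ has a unique unipotent lift to $\Omega$. The group $\operatorname{Aut}T$ is induced by semilinear maps together with, in the linear case, the inverse transpose map [KL, Theorem 2.1.4]. So it preserves Jordan types. There are at least $2^{\lfloor\sqrt k\rfloor-1}$ partitions of $k$: take any subset of $\{2,\dots,\lfloor\sqrt k\rfloor\}$ and add parts equal to $1$. Thus $n+1\ge 2^{\lfloor\sqrt k\rfloor-1}$, and in all cases
$$l\ll(\log2n)^2. \tag{3}$$

Now put $u=(q-1)/\gcd(2,q-1)$. Let $r$ be a prime divisor of $u$, and let $x\in T$ have order $u_r$. In $\mathrm{GL}_D(\overline{\mathbb F}_p)$, the element $x$ has an eigenvalue $\zeta$ of order $u_r$. Then $x^i$ has the eigenvalue $\zeta^i$. Conjugate elements have the same set of at most $D$ eigenvalues, so a class of $T$ contains at most $D$ elements of $\langle x\rangle$. An $\operatorname{Aut}T$-orbit therefore contains at most $D|\operatorname{Out}T|$ of them. Hence
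$$u_r\le(m_r(T)+1)\,D\,|\operatorname{Out}T|\ll(m_r(T)+1)\,l^3f.$$
So Lemma 3.1 applies with some $B\ll l^3$. With (3) it gives $\log q\ll l^3h(\log2n)^3$, and then
$$\log|\operatorname{Aut}T|\le4l^2\log q\ll l^5h(\log2n)^3\ll h(\log2n)^{13}.\qquad∎$$

**Lemma 3.3.** *Let $G\ne1$, $n=n(G)$ and $h=h(G)$.*

(a) *If $G$ acts on a set of size $s$ with at most $n+1$ orbits on subsets, then $s\le\lambda(n)^{O(1)}$.*

(b) $\log|G:\operatorname{Rad}(G)|\le h\lambda(n)^{O(1)}$.

*Proof.* By (1) and Lemma 2.1(d), Lemma 3.2 applies to every nonabelian composition factor of $G$. In particular, the alternating composition factors have degree at most $\lambda(n)^{O(1)}$. Part (a) now follows from (Q1).

For (b), write the socle of $G/\operatorname{Rad}(G)$ as $T_1\times\dots\times T_s$ with each $T_i$ nonabelian simple. Choose involutions $x_i\in T_i$. If $\prod_{i\in I}x_i$ and $\prod_{i\in I'}x_i$ are conjugate, then $I$ and $I'$ lie in the same $G$-orbit on subsets of $\{1,\dots,s\}$. So there are at most $c_2(G)\le n+1$ such orbits, and $s\le\lambda(n)^{O(1)}$ by (a). Finally,
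$$|G:\operatorname{Rad}(G)|\le s!\prod_{i}|\operatorname{Aut}T_i|,$$
and Lemma 3.2 completes the proof. ∎

## 4. Linear groups

For a group $H$ acting linearly on a finite vector space $V$, let $\operatorname{orb}(H,V)$ be the number of orbits on $V\setminus\{0\}$.

### Reduction to a primitive group

Let $H$ act irreducibly on a nonzero finite $\mathbb F_p$-space $V$. Choose a decomposition $V=W_1\oplus\dots\oplus W_t$ into nonzero subspaces permuted by $H$, with $t$ maximal. Then $H$ permutes the $W_i$ transitively, so the stabilizer $H_1$ of $W=W_1$ has index $t$. The group $K\le\mathrm{GL}(W)$ induced by $H_1$ is irreducible and primitive.

Two nonzero vectors of $W$ lie in the same $H$-orbit if and only if they lie in the same $K$-orbit. Therefore
$$\frac{|W|-1}{|K|}\le\operatorname{orb}(K,W)\le\operatorname{orb}(H,V). \tag{4}$$

By Clifford's theorem, every normal subgroup of $K$ acts homogeneously on $W$. Let $A$ be maximal among the abelian normal subgroups of $K$. Its $\mathbb F_p$-span in $\operatorname{End}(W)$ is then a field $F$, and $A\le F^\times$. Put
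$$|F|=q=p^f,\qquad e=\dim_FW,\qquad C=C_K(A).$$
The group $K$ acts $F$-semilinearly, and $C$ is its subgroup of $F$-linear elements. Thus $|K:C|\le f$. If $e=1$, then $C=A$, and we can identify $W$ with $F$ so that $K$ consists of maps $w\mapsto\alpha w^\sigma$ with $\alpha\in F^\times$ and $\sigma\in\operatorname{Aut}F$.

Let $R$ be the Fitting subgroup of $C$. Let $Q_1,\dots,Q_s$ be the components of $C$, and put $T_i=Q_i/Z(Q_i)$. The $T_i$ are composition factors of $K$.

**Lemma 4.1.** *There are integers $d_0\ge1$ and $d_1,\dots,d_s\ge2$, with $d_0d_1\cdots d_s\le e$, such that the following hold.*

(a) *$R/A$ is abelian of order $d_0^2$, and each $Q_i$ has a nontrivial irreducible $\overline{\mathbb F}_p$-module of dimension $d_i$.*

(b) *Every abelian normal subgroup $B$ of $C$ satisfies $|BA:A|\le d_0$.*

(c) *We have $|C:A|\le s!\,M_0M_1\cdots M_s$, where $M_i=|\operatorname{Aut}T_i|$ for $i\ge1$ and*
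$$M_0=d_0^2\,|\operatorname{Aut}(R/A)|\le2^{6(\log_2d_0)^2}.$$

*Proof.* By the maximality of $A$, every abelian normal subgroup of $K$ contained in $C$ lies in $A$. Put $E=Q_1\cdots Q_s$, so that $RE$ is the generalized Fitting subgroup of $C$. It follows that
$$Z(R)=A,\qquad C_C(RE)=Z(RE)=A.$$
If $R$ had nilpotency class $c\ge3$, then $\gamma_{c-1}(R)$ would be abelian, normal in $K$, and not central in $R$. This is impossible, so $R'\le A$.

Let $U$ be an irreducible $RE$-submodule of $W\otimes_F\overline F$. As a module for $R\times Q_1\times\dots\times Q_s$, it is a tensor product $U_0\otimes\dots\otimes U_s$ of irreducible modules. Put $d_i=\dim U_i$. Then $\prod d_i\le e$.

Suppose that $Q_i$ acts trivially on $U$. Then $C_W(Q_i)$ is a nonzero $E$-submodule of $W$. Since $E$ acts homogeneously, $Q_i$ acts trivially on $W$, which is a contradiction. So $U_i$ is nontrivial, and $d_i\ge2$ because $Q_i$ is perfect.

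The group $A$ acts faithfully on $U_0$ by scalars. By Burnside's theorem, a transversal of $A$ in $R$ spans $\operatorname{End}(U_0)$. Under conjugation by $R$, each $x\in R$ is an eigenvector with character $y\mapsto[x,y]\in A$. Distinct cosets of $A=Z(R)$ give distinct characters. So the transversal is a basis, and $|R:A|=d_0^2$. This proves (a).

In (b), $BA$ is an abelian subgroup of $R$. Hence $d_0=\dim U_0\le|R:BA|$, and so $|BA:A|\le d_0$.

For (c), note that $|C:A|\le|C:C_C(R)|\,|C:C_C(E)|$. The automorphisms of $R$ that are trivial on $A$ and on $R/A$ correspond to homomorphisms $R/A\to A$. There are at most $d_0^2$ of these, since $A$ is cyclic. Thus $|C:C_C(R)|\le M_0$. A group of order $\rho$ has at most $\rho^{\log_2\rho}$ automorphisms, which gives the stated bound on $M_0$. Finally, $E$ is perfect, so $\operatorname{Aut}E$ embeds in $\operatorname{Aut}(T_1\times\dots\times T_s)$. The latter group has order at most $s!\,M_1\cdots M_s$. ∎

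## 5. Proof of Theorem C

**Proposition 5.1.** *Let $G\ne1$, $n=n(G)$ and $h=h(G)$. Every chief factor $V$ of $G$ satisfies $\log|V|\le h\lambda(n)^{O(1)}$.*

*Proof.* Write $\lambda=\lambda(n)$. If $V$ is nonabelian, then $|V|\le|G:\operatorname{Rad}(G)|$, and Lemma 3.3(b) applies. So let $V$ be an elementary abelian $p$-group, and use the notation of Section 4 with $H=G$.

By Lemma 2.1(a), $\operatorname{orb}(G,V)\le n$. Every subset of $\{W_1,\dots,W_t\}$ is the support of a vector. Hence $G$ has at most $n+1$ orbits on these subsets, and $t\le\lambda^{O(1)}$ by Lemma 3.3(a). It therefore suffices to prove that $w:=\log|W|\le h\lambda^{O(1)}$.

By Lemma 2.1(a) and (b), $c_r(K)\le t\,c_r(G)$. So (1) gives
$$c_r(K)\le2tn\ \text{ for all } r,\qquad c_r(K)\le2th\ \text{ for all but at most $h$ primes } r. \tag{5}$$

*Case $e=1$.* Put $u=|A|$. By (4), $q-1\le n|K|\le nfu$. Also $u_r=c_r(A)\le f\,c_r(K)$ by Lemma 2.1(b). By (5), Lemma 3.1 applies with $B=2t$. It gives $w=\log q\le h\lambda^{O(1)}$.

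*Case $e\ge2$.* By (5) and Lemma 2.1(d), Lemma 3.2 applies to each $T_i$ with $(2th,2tn)$ in place of $(h,n)$. Thus $\log|\operatorname{Aut}T_i|\le h\lambda^{O(1)}$. By (4),
$$|W|\le2n|K|\le2nfq\,|C:A|.$$
Since $s\le\log_2e$, Lemma 4.1(c) gives
$$w\le\log(2nf)+\log q+O\big((\log e)^2\big)+h\lambda^{O(1)}\log e.$$
Now $\log q=w/e\le w/2$, and $e,f\le2w$. Hence $w\le Y(\log2w)^2$ for some $Y$ with $1\le Y\le h\lambda^{O(1)}$. This implies $w\ll Y^2$, so $\log2w\ll\log2n$. Substituting back gives $w\le h\lambda^{O(1)}$. ∎

*Proof of Theorem C.* Since $h\le n$, part (a) follows from Lemma 3.3(b) and Proposition 5.1. By Lemma 2.1(c),
$$\log|G|_p\le k_p(G)\,h\,\lambda(n)^{O(1)}\le n^2\lambda(n)^{O(1)}. \tag{6}$$
This is (b).

Put $\kappa=\operatorname{kpp}(G)$. Sum the first inequality of (6) over all $p$, and use $h\le\sqrt\kappa$ and $n\le\kappa$. This gives
$$\log|G|\le\kappa^{3/2}\lambda(\kappa)^{O(1)},$$
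which proves (c).

For (d), apply Lemma 3.2 with $h=n=m(T)$. In both of its cases we get $\log|T|\ll m(T)(\log2m(T))^{13}$. This gives (d) when $m(T)\le\log|T|$, and otherwise (d) is trivial. ∎

## 6. Proof of Theorem D

Throughout this section $p>109$, so $p\ge113$.

**Lemma 6.1.** *Let $Q$ be a quasisimple $p'$-group with a nontrivial irreducible $\overline{\mathbb F}_p$-module of dimension $d$, and put $T=Q/Z(Q)$. If $T=A_m$ with $m\ge9$, then $d\ge7$ and $|\operatorname{Aut}T|\le p^{d-4}$. Otherwise $|\operatorname{Aut}T|\le2^{16(\log_2d)^2}$.*

*Proof.* In the first case $m<p$, and $m\le d+2$ by (Q3). Since $9!<p^3$, we have $m!\le p^{m-6}\le p^{d-4}$.

Suppose that $T$ is of Lie type, with rank $l$ and field parameter $q_0$. This includes $A_5$, $A_6$ and $A_8$. The defining characteristic is not $p$, so (Q2) and (Q3) give
$$\log_2|\operatorname{Aut}T|\le4(l\log_2q_0)^2\le16(\log_2d)^2.$$

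For $A_7$ and the sporadic groups we have $|\operatorname{Aut}T|\le2|T|<2^{181}$, which settles $d\ge11$. For $d\le10$, use $|T|\le J(d)$. By (Q4), $2J(d)\le720$ for $d\le3$, and $2J(d)<2^{44}$ for $4\le d\le10$. ∎

**Lemma 6.2.** *In the notation of Section 4, suppose that $K$ is a $p'$-group. Then $|C:A|$ is at most $60$, $432$ and $103680$ for $e=2$, $3$ and $4$ respectively. For $e\ge5$ it is at most $p^{e-2}$. If $e=2$ and $s=0$, it is at most $24$.*

*Proof.* By (Q4) and Lemma 4.1(b),
$$|C:A|\le d_0J(e)\le eJ(e). \tag{7}$$

Let $e\le3$. If $s\ge1$, then $d_0=1$ and (7) suffices. If $s=0$, then $|C:A|\le M_0$. This is at most $4\cdot6=24$ when $d_0\le2$, and at most $9\cdot48=432$ when $d_0=3$.

For $e=4,5,6$, the claim is immediate from (7).

For $7\le e\le127$, it suffices to check that $e^5(e+2)!\le113^{e-2}$. This holds for $e=7$. It follows inductively up to $e=100$, because $(1+1/e)^5(e+3)<113$ in this range. For $100<e\le127$ it follows from $(e+2)!\le((e+3)/2)^{e+2}\le65^{e+2}$.

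Now let $e\ge128$. Put $y=\log_2e\ge7$ and $y_i=\log_2d_i$. Call an index $i\ge1$ *alternating* if $T_i=A_m$ with $m\ge9$. By Lemmas 4.1 and 6.1, $M_i\le p^{d_i-4}$ for alternating $i$. For all other $i$, including $i=0$, we have $M_i\le2^{16y_i^2}$. We apply Lemma 4.1(c) in three cases.

1. *No index is alternating.* We have $s!\le2^{s(s-1)}$ and $\sum y_i^2+s(s-1)\le y^2$. Hence
$$|C:A|\le2^{16y^2}\le2^{6.8(e-2)}\le p^{e-2}.$$

2. *$s=1$, $d_0=1$, and the index $1$ is alternating.* Then $|C:A|\le p^{e-4}$.

3. *Some index is alternating, and at least two of $d_0,\dots,d_s$ exceed $1$.* The $d_i$ with $i$ alternating are at least $7$. So their sum is at most $e/2$, and the product of the other $d_i$ is at most $e/7$. Using $s!\le2^{y^2}$ and $\log_27>2.8$, we get
$$|C:A|\le p^{e/2-4}\,2^{y^2+16(y-2.8)^2}\le p^{e/2-4}\,2^{3e}\le p^{e-4}.\qquad∎$$

**Proposition 6.3.** *Let $p>109$, and let a $p'$-group $H$ act irreducibly on a nonzero finite $\mathbb F_p$-space $V$. Then there is a homomorphism $\chi:H\to\mathbb F_p^\times$ with*
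$$|\mathbb F_p^\times:\chi(H)|\le\operatorname{orb}(H,V).$$

*Proof.* Use the notation of Section 4.

**Step 1.** *It suffices to find a homomorphism $\psi:K\to\mathbb F_p^\times$ and a surjective function $\theta:W\to\mathbb F_p$ such that $\theta(0)=0$ and $\theta(kw)=\psi(k)\theta(w)$ for all $k\in K$ and $w\in W$.*

Suppose these are given, and regard $\psi$ as a homomorphism on $H_1$. Choose $g_i\in H$ with $g_iW=W_i$, and define
$$\Theta\Big(\sum_{i=1}^tg_iw_i\Big)=\prod_{i=1}^t\theta(w_i)\qquad(w_i\in W).$$
For $g\in H$, write $gg_i=g_{\sigma(i)}x_i$ with $\sigma\in S_t$ and $x_i\in H_1$. Then
$$\Theta(gv)=\chi(g)\Theta(v)\quad\text{for all } v\in V,\qquad\text{where }\chi(g)=\prod_i\psi(x_i).$$
The map $\Theta:V\to\mathbb F_p$ is surjective, so this identity shows that $\chi$ is a homomorphism. (It is the transfer of $\psi$.)

The set of values of $\Theta$ on an $H$-orbit is either $\{0\}$ or a coset of $\chi(H)$ in $\mathbb F_p^\times$. Every coset occurs, and $\Theta(0)=0$. So the number of cosets is at most $\operatorname{orb}(H,V)$.

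**Step 2: $e=1$.** Let $\theta$ be the norm map $\mathrm N:F\to\mathbb F_p$. Let $\psi$ send the map $w\mapsto\alpha w^\sigma$ to $\mathrm N(\alpha)$. Then Step 1 applies.

**Step 3: $e=2$ and $f=1$.** Here $K=C$, and $A$ is the group of scalars in $K$. The group $K/A\le\mathrm{PGL}_2(p)$ has order $m\le60$ by Lemma 6.2.

We claim that $p>2m+1$. If $s=0$, then $m\le24$. If $s\ge1$, then $K/A$ is nonsolvable, so $K/A\cong A_5$ and $5\mid p^2-1$. In that case $p\ne113$, so $p\ge127$. The claim follows.

Let $\Sigma$ be the set of points of the projective line over $\overline{\mathbb F}_p$ that have nontrivial stabilizer in $K/A$. Each nonidentity element of this $p'$-group fixes exactly two points. Thus $|\Sigma|\le2(m-1)$, and the number of orbits on $\Sigma$ is
$$\frac{|\Sigma|+2(m-1)}{m}<4.$$
This number is therefore at most $3$, which gives $|\Sigma|\le m+2$.

By the claim, more than $m$ of the $p+1$ points over $\mathbb F_p$ lie outside $\Sigma$. So $K/A$ has at least two regular orbits on these points. The $2m(p-1)$ nonzero vectors lying over two such orbits form $2(p-1)/|A|$ regular $K$-orbits.

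Take $\psi=\det$. Its image contains the squares of the elements of $A$, so it has index $j\le2(p-1)/|A|$ in $\mathbb F_p^\times$. Choose coset representatives $\beta_1,\dots,\beta_j$ for this image, and vectors $w_1,\dots,w_j$ in distinct regular orbits. Put $\theta(kw_i)=\psi(k)\beta_i$, and put $\theta=0$ elsewhere. Then Step 1 applies.

**Step 4: the remaining cases.** If $\operatorname{orb}(H,V)\ge p-1$, the trivial homomorphism works. Put
$$\nu=\frac{q^{e-1}}{f\,|C:A|}.$$
By (4), $\operatorname{orb}(K,W)\ge\nu\,|F^\times:A|$. If $e\ge5$, then Lemma 6.2 gives $\nu\ge q/f\ge p$, and we are done.

Otherwise Lemma 6.2 gives
$$\nu\ge \frac{p^2}{120}\ \ (e=2,\ f\ge2),\qquad \nu\ge \frac{p^2}{432}\ \ (e=3),\qquad \nu\ge \frac{p^3}{103680}\ \ (e=4).$$
Since $p\ge113$, in each case $\nu\ge p^2/918>13.9$.

Suppose that $t=1$. Let $\chi$ be the determinant over $\mathbb F_p$. Its value on $\alpha\in A$ is $\mathrm N(\alpha)^e$. So its image has index at most
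$$e\,|F^\times:A|\le\nu\,|F^\times:A|\le\operatorname{orb}(H,V).$$

Suppose that $t\ge2$. The group $H$ has $k=\operatorname{orb}(K,W)\ge\nu$ orbits on $\bigcup_iW_i\setminus\{0\}$, and each of them meets every $W_i$. For a vector with exactly two nonzero components, the unordered pair of orbits containing these components is an $H$-invariant. All $k(k+1)/2$ pairs occur. Hence
$$\operatorname{orb}(H,V)\ge k+\frac{k(k+1)}2=\frac{k(k+3)}2\ge\frac{8.45\,p^2}{918}>p,$$
and the trivial homomorphism works. ∎

*Proof of Theorem D.* (a) Let $V=M/N$ be the highest factor of order divisible by $p$ in a chief series of $G$. Then $V$ is an irreducible $\mathbb F_p$-module for the $p'$-group $H=G/M$, and $\operatorname{orb}(H,V)\le k_p(G)$. Take $\chi$ from Proposition 6.3, and put $b=|\chi(H)|$ and $a=(p-1)/b$.

(b) Let $V\le Z(P)$ be a minimal normal subgroup of $N_G(P)$. It is an irreducible $\mathbb F_p$-module for the $p'$-group $H=N_G(P)/P$. By Burnside's fusion lemma, distinct $H$-orbits on $V$ lie in distinct classes of $G$. Apply Proposition 6.3 as in (a).

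Finally, $\mathrm{SL}_2(5)\le\mathrm{SL}_2(109)$, because $109\equiv-1\pmod{10}$. The Frobenius group $G=\mathbb F_{109}^2\rtimes\mathrm{SL}_2(5)$ is perfect and equals $N_G(P)$ for $p=109$. This forces $b=1$. However,
$$k_{109}(G)=\frac{109^2-1}{120}=99<108.\qquad∎$$

## 7. Proofs of Theorems A and B

### The examples

Put $L=L(n)$, and let $S\subseteq\mathcal P(n)$ be a set of primes greater than $n+1$. Define the metacyclic group
$$G_S=\Big(\prod_{p\in S}C_p\Big)\rtimes C_L,$$
where a generator of $C_L$ acts on $C_p$ as an automorphism of order $\gcd(p-1,L)$.

For $p\in S$, the Sylow $p$-subgroup is the normal subgroup $C_p$. For a prime $r\le n+1$, a Sylow $r$-subgroup lies in $C_L$. Its elements are pairwise nonconjugate, since they have distinct images in the abelian quotient $C_L$. Therefore
$$k_p(G_S)=\frac{p-1}{\gcd(p-1,L)}\le n\quad(p\in S),\qquad k_r(G_S)=L_r-1\le n\quad(r\le n+1). \tag{8}$$
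In particular, $n(G_S)\le n$.

### A lower bound for $\Pi(n)$

For $0<\delta<1$, consider the following statement.

> $(\mathrm S_\delta)$ As $x\to\infty$, there are at least $x^{1-o(1)}$ primes $p\le x$ such that $p-1$ has no prime factor greater than $x^\delta$.

Baker and Harman [BH] proved $(\mathrm S_\delta)$ for $\delta=0.2961$.

**Lemma 7.1.** *If $(\mathrm S_\delta)$ holds, then $\Pi(n)\ge n^{1/\delta-o(1)}$. In particular, $\Pi(n)\ge n^{3.37}$ for all large $n$.*

*Proof.* Take $x=n^{1/\delta}$, and let $p$ be a prime counted in $(\mathrm S_\delta)$. If $p-1\nmid L(n)$, then $p-1$ is divisible by a prime power $r^a>n$ with $a\ge2$. So it is divisible by $m^2$ for some integer $m>n^{1/3}$. Only $O(xn^{-1/3})$ integers up to $x$ have such a divisor. The remaining $x^{1-o(1)}$ primes lie in $\mathcal P(n)$. ∎

### Proof of Theorem B

Let $S$ consist of all primes in $\mathcal P(n)$ greater than $n+1$. Then $|G_S|$ is divisible by every prime in $\mathcal P(n)$. This proves both lower bounds.

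Now let $n(G)\le n$. Let $p>109$ be a prime that divides $|G|$ but not $|G:\operatorname{Rad}(G)|$. Then $G$ is $p$-solvable. By Theorem D(a) and Lemma 2.1(e), we have $p\in\mathcal P(n)$.

By Lemma 3.3(b), at most $n\lambda(n)^{O(1)}$ primes divide $|G:\operatorname{Rad}(G)|$. So $|G|$ has at most
$$\Pi(n)+n\lambda(n)^{O(1)}$$
prime divisors. Together with Lemma 7.1, this proves (b).

Every prime up to $n+1$ lies in $\mathcal P(n)$, so $n\le\Pi(n)\lambda(n)^{O(1)}$. Summing (6) over the prime divisors of $|G|$ now gives
$$\log|G|\le\Pi(n)\,n^2\lambda(n)^{O(1)}. \tag{9}$$
This proves (a). ∎

### Proof of Theorem A

By definition, $\Pi(n)\le n\,\tau(L(n))$, where $\tau$ counts divisors. A prime greater than $\sqrt{n+1}$ divides $L(n)$ at most once, and every prime divides it at most $\log_2(n+1)$ times. By Chebyshev's estimate,
$$\log\tau(L(n))\le\pi(n+1)\log2+\pi(\sqrt{n+1})\log\log_2(n+1)=\pi(n)\log2+O(\sqrt n).$$
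So (9) gives $\log|G|\le2^{\pi(n)+O(\sqrt n)}$.

Put $X=\log\log|G|$. As $|G|\to\infty$, we have $n\to\infty$, and the prime number theorem gives $X\le(\log2+o(1))\,n/\log n$. In particular, $n\ge X$ for large $|G|$. Hence
$$n\ge\Big(\frac1{\log2}-o(1)\Big)X\log n\ge\Big(\frac1{\log2}-o(1)\Big)X\log X.\qquad∎$$

## 8. Sharpness

**Unconditional statements.** Theorem B(a) and Lemma 7.1 give
$$\log\Pi(n)-1\le\log\log M(n)\le1.6\log\Pi(n)$$
for all large $n$. So finding the order of magnitude of $\log\log M(n)$ is equivalent to a problem about primes.

They also give arbitrarily large groups with $n(G)\le(\log|G|)^{0.3}$. Thus $\operatorname{kpp}(G)$ cannot be replaced by $n(G)$ in Theorem C(c).

**A consequence of a recent preprint.** The preprint [OA] states a theorem that gives $(\mathrm S_\delta)$ for every $\delta>0$. Granting it, Lemma 7.1 shows that $\Pi(n)$ grows faster than every power of $n$. Theorem B(a) then yields
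$$\log\log M(n)\sim\log\Pi(n).$$
Nothing else in this paper depends on [OA].

**Conditional optimality.** The number $L(n)$ has $2^{(1+o(1))\pi(n)}$ divisors $d$, all with $\log d\ll n$. The heuristic that Erdős [Er] used for Carmichael numbers suggests the following unproved hypothesis.

> $(\mathrm E)$ The number of primes $p$ with $p-1\mid L(n)$ is $2^{(1+o(1))\pi(n)}$.

**Proposition 8.1.** *Assume $(\mathrm E)$. Then the constant $1/\log2$ in Theorem A, the exponent $1$ for chief factors in Theorem C(a), and the exponent $2/3$ in Theorem C(c) are all best possible.*

*Proof.* By $(\mathrm E)$ and Theorem B(a), $\log\log M(n)\ge(\log2-o(1))\,n/\log n$. This proves the first assertion.

For large $n$, hypothesis $(\mathrm E)$ provides a set $S$ of $n^2$ primes $p>2^{\pi(n)/2}$ with $p-1\mid L(n)$. The group $G_S$ satisfies $n(G_S)\le n$ and has chief factors $C_p$ with $\log p\gg n/\log n$. This proves the second assertion.

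By (8), $\operatorname{kpp}(G_S)\le2n^2+1$, whereas $\log|G_S|\gg n^3/\log n$. This proves the third. ∎
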